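\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Abb}{{\mathbb{A}}}
\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Nbb}{{\mathbb{N}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\cI}{{\mathscr I}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Til}[1]{{\widetilde{#1}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}

\title{Chern classes of blow-ups by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Aluffi's extension of the Porteous blow-up
formula to regularly embedded centers in singular schemes. On the
exceptional divisor, and on its complement, the formula is an instance
of the Whitney sum formula. This forces it to hold in all dimensions
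greater than the dimension of the center. Multiplying the ambient scheme
by an affine space, while keeping the center fixed, moves every class
into that range. The same argument computes the Chern classes of the
normal bundle of a proper transform.
\end{abstract}

\maketitle


\section{Introduction}\label{intro}

\subsection{}\label{history}
Let $X\subseteq Y$ be a regular embedding of codimension~$d$, with normal
bundle~$N$, and consider the blow-up square
\[
\xymatrix@R=20pt@C=20pt{
\Til X \ar[r]^j \ar[d]_g & \Til Y \ar[d]^f \\
X \ar[r]^i & Y
}
\]
For nonsingular $X$ and $Y$, Porteous (\cite{Por}) used Riemann-Roch to
compute the Chern classes of $\Til Y$, confirming a conjecture of Todd
and Segre; see also \cite{Ful},~\S15.4. Lascu and Scott (\cite{LS75},
\cite{LS78}) later showed how to avoid Riemann-Roch.

Aluffi (\cite{Alu}) found a statement that allows arbitrary singularities.
He embeds $\Til Y$ in a projective bundle over $Y$ and computes the Chern
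classes of the {\em normal\/} bundle of this embedding. Porteous' formula
is a consequence (\cite{Alu}, \S1.6). The purpose of this note is to give
a simpler proof of Aluffi's theorem, in its full generality.

\subsection{}\label{setup}
Schemes are separated and of finite type over a field, Chow groups have
integer coefficients, and $P(E)$ is the bundle of lines in $E$.

Suppose that $X$ is the zero-scheme of a section $s$ of a vector bundle $E$
on $Y$. Such a section exists whenever $Y$ embeds in a nonsingular scheme
(\cite{Ful}, B.8.2). It defines a surjection of $E^\vee$ onto the ideal
$\cI$ of $X$, hence an exact sequence of bundles
\[
0 \longrightarrow N \longrightarrow E|_X \longrightarrow C
\longrightarrow 0
\]
on $X$ and a closed embedding
\[
\Til Y=\Proj\Big(\bigoplus_{k\ge 0}\cI^k\Big)\subseteq P(E)\quad.
\]
This embedding identifies $\Til X$ with $P(N)\subseteq P(E|_X)$, and
$\cO(-\Til X)$ with the restriction of $\cO(1)$. We write
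$\zeta=c_1(\cO(1))$.

The Chern classes we are after are easy to find on each of the two pieces
of $\Til Y$.

\begin{lemma}\label{pieces}
The embedding $\Til Y\subseteq P(E)$ is regular. Its normal bundle
$N_{\Til Y}$ satisfies
\begin{align*}
\tag{a} c(N_{\Til Y})&=c(f^*E) &&\text{on $\Til Y\smallsetminus \Til X$,}\\
\tag{b} c(j^*N_{\Til Y})&=\frac{c(g^*N)\,c(g^*C\otimes\cO(1))}{1-\zeta}
&&\text{on $\Til X$.}
\end{align*}
\end{lemma}

The theorem asserts that the expression in (b), suitably read, is valid on
all of $\Til Y$.

\begin{theorem}[\cite{Alu}, Theorem~1.2]\label{main}
As operators on $A_*\Til Y$,
\[
c(N_{\Til Y})=\frac{c(\Nbb)\,c(\Cbb\otimes\cO(-\Til X))}{c(\cO(\Til X))}
\quad.
\]
\end{theorem}

\subsection{Reading the formula}\label{parsing}
We recall the convention of \cite{Alu}, \S1.5. The symbols $\Nbb$, $\Cbb$
are formal bundles of the same ranks as $N$, $C$. The right-hand side is
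a power series in $\zeta$, which we may write as
\[
\frac{c(\Nbb)\,\sum_r c_r(\Cbb)\,(1+\zeta)^{\rk C-r}}{1-\zeta}
=c(\Nbb)\,c(\Cbb)-\zeta\,c(\Nbb)\,Q(\zeta,c_1(\Cbb),c_2(\Cbb),\dots)\quad;
\]
the series $Q$ has integer coefficients and depends only on $\rk C$. The
term $c(\Nbb)\,c(\Cbb)$ acts as $c(f^*E)$. In the other term, the factor
$-\zeta$ acts by intersection with the divisor~$\Til X$, that is, by
$j^*:A_k\Til Y\to A_{k-1}\Til X$. One then applies the operator
\[
R:=c(g^*N)\,Q(\zeta,c_1(g^*C),c_2(g^*C),\dots)
\]
on $A_*\Til X$, and pushes forward. Thus Theorem~\ref{main} states that
\begin{equation*}
\tag{*}
c(N_{\Til Y})\cap\alpha=c(f^*E)\cap\alpha+j_*(R\cap j^*\alpha)
\qquad\text{for all $\alpha\in A_*\Til Y$.}
\end{equation*}

\subsection{}\label{idea}
Here is the argument. By Lemma~\ref{pieces}, the two sides of (*) agree on
$\Til X$ and on its complement. A class of dimension greater than $\dim X$
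is determined by these two restrictions, so (*) is correct in such
dimensions. Now blow up $Y\times\Abb^n$ along $X\times\{0\}$. An open
subset of this blow-up is a vector bundle of rank $n$ over $\Til Y$, and on
this subset the new instance of (*) is the pull-back of the old one. All
dimensions have gone up by $n$, except for that of the center. It remains
to take $n>\dim X$.

\subsection{}\label{earlier}
The proof in \cite{Alu} has three stages. Complete intersections are
handled by computing the ideal of the blow-up. The general case is then
reduced to a formula for the normal bundle of a proper transform. That
formula is proved by deforming a square of regular embeddings to the
normal cone, blowing up the resulting family, and following a cycle to the
special fiber; this last stage is revisited, by the same method, in the
appendix of \cite{Li}. None of the three stages is needed here. The
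intersection theory we use is contained in the first three chapters of
\cite{Ful}, and is listed in \S\ref{tools}.

The closest precedent for our argument is the proof of the nonsingular
formula by Lascu and Scott (\cite{LS78}), which Geiges and Pasquotto
(\cite{GP}) adapted to symplectic manifolds. As presented in \cite{GP}, it
first restricts to the exceptional divisor and establishes the formula up
to an error of the form $f^*i_*\beta$. The error is then removed by applying
this weak formula to the blow-up of $Y\times\Pbb^1$ along a copy of~$X$.
So both the restriction to $\Til X$ and the passage to a product are found
there. Taking a factor of large dimension makes it unnecessary to
identify the error; in particular, we need no pull-back
$A_*Y\to A_*\Til Y$ and no description of $A_*\Til Y$.

Raising the codimension by means of a product is also an old device: it
occurs in Grothendieck's proof of Riemann-Roch for embeddings (\cite{BS}).
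A similar shift of dimensions underlies the definition of equivariant Chow
groups (\cite{EG}). Finally, for $n=1$ our auxiliary blow-up is the space
used in the deformation to the normal cone, although we never specialize a
cycle in it.

\subsection{}
Lemma~\ref{pieces} is proved in \S\ref{prooflemma} and Theorem~\ref{main}
in \S\ref{proofmain}. In \S\ref{proper}, which is not needed for the main
theorem, we recover Aluffi's formula for proper transforms in the same way.


\section{Proof of Lemma~\ref{pieces}}\label{prooflemma}

\subsection{}\label{normal}
We use three standard facts on normal bundles (\cite{Ful}, B.7.4 and B.5.6).
\begin{itemize}
\item[---] If $V_1\subseteq V_2$ and $V_2\subseteq V_3$ are regular
embeddings, so is $V_1\subseteq V_3$, and
$c(N_{V_1}V_3)=c(N_{V_1}V_2)\,c(N_{V_2}V_3|_{V_1})$.
\item[---] Regular embeddings and their normal bundles are preserved by
flat base change.
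\item[---] If $F$ is a subbundle of $G$, then $P(F)\subseteq P(G)$ is a
regular embedding, with normal bundle $(G/F)\otimes\cO(1)$.
\end{itemize}
The following fact is also standard; we include its proof.

\begin{lemma}\label{regular}
Let $V$ be a closed subscheme of $M$, and let $D$ be an effective Cartier
divisor on $V$. If $D\subseteq M$ is a regular embedding, then
$V\subseteq M$ is regular at every point of $D$.
\end{lemma}

\begin{proof}
Let $(A,\fm)$ be the local ring of $M$ at a point of $D$, and let
$J\subseteq K$ be the ideals of $V$ and $D$. Then $K=J+(a)$, where
$a\in\fm$ is a non-zero-divisor modulo~$J$. As $K/J\neq 0$, we have
$a\notin\fm K$, so $K$ has a minimal system of generators $u_1,\dots,u_r,a$
with $u_1,\dots,u_r\in J$. Since $K$ is generated by a regular sequence,
every minimal system of generators is a regular sequence (\cite{Eis},
Corollary~17.7). If $\sum b_lu_l+ba\in J$, then $ba\in J$, and hence
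$b\in J$. Thus $J=(u_1,\dots,u_r)+aJ$, and $J=(u_1,\dots,u_r)$ by
Nakayama's lemma.
\end{proof}

\subsection{}
Over $Y\smallsetminus X$, the section $s$ spans a trivial line subbundle
$L\subseteq E$, and $\Til Y$ is $P(L)$. There the embedding is regular,
with normal bundle $E/L$. This proves (a).

The embeddings
\[
\Til X=P(N)\subseteq P(E|_X)\subseteq P(E)
\]
are regular, and their normal bundles restrict to $g^*C\otimes\cO(1)$ and
$g^*N$ on $\Til X$. Hence $\Til X\subseteq P(E)$ is regular, and by
Lemma~\ref{regular} so is $\Til Y\subseteq P(E)$ along $\Til X$. Computing
$c(N_{\Til X}P(E))$ from the chain $\Til X\subseteq\Til Y\subseteq P(E)$ and
from the chain above, we get
\[
(1-\zeta)\,c(j^*N_{\Til Y})=c(g^*C\otimes\cO(1))\,c(g^*N)\quad,
\]
which is (b).\qed


\section{Proof of Theorem~\ref{main}}\label{proofmain}

\subsection{}\label{tools}
Besides the Whitney formula, and the fact that flat pull-back commutes with
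Chern classes and with proper push-forward, we need the following results
from~\cite{Ful}.
\begin{enumerate}
\item[(i)] For $Z$ closed in $V$, the sequence
$A_kZ\to A_kV\to A_k(V\smallsetminus Z)\to 0$ is exact (Proposition~1.8).
\item[(ii)] If $j:D\to V$ is the inclusion of an effective Cartier divisor,
then $j^*j_*\beta=c_1(\cO(D))\cap\beta$. The map $j^*$ commutes with flat
pull-back, proper push-forward and first Chern classes (Propositions~2.3
and~2.6). Hence it commutes with all Chern classes, which are defined in
terms of these operations.
\item[(iii)] Let $\pi:F\to V$ be a vector bundle of rank $r$, with
projectivization $p:P(F)\to V$. Then $\pi^*:A_kV\to A_{k+r}F$ is an
isomorphism, and every class in $A_kP(F)$ can be written uniquely as
$\sum_{l=0}^{r-1}c_1(\cO(1))^l\cap p^*\beta_l$, with
$\beta_l\in A_{k-r+1+l}V$ (Theorem~3.3).
\end{enumerate}

\subsection{}\label{high}
We may assume that $\Til X$ is nonempty, since otherwise (*) is
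Lemma~\ref{pieces}~(a). For $\alpha\in A_*\Til Y$, let
\[
\Delta(\alpha):=c(N_{\Til Y})\cap\alpha-c(f^*E)\cap\alpha
-j_*(R\cap j^*\alpha)\quad.
\]
We have to show that $\Delta(\alpha)=0$.

\begin{lemma}\label{count}
The components of $\Delta(\alpha)$ of dimension greater than $\dim X$ vanish.
\end{lemma}

\begin{proof}
By Lemma~\ref{pieces}~(a), $\Delta(\alpha)$ restricts to zero on
$\Til Y\smallsetminus\Til X$. By (ii), Lemma~\ref{pieces}~(b), and the
definition of $R$,
\[
j^*\Delta(\alpha)=\big(c(j^*N_{\Til Y})-c(g^*N)\,c(g^*C)+\zeta R\big)
\cap j^*\alpha=0\quad.
\]
The same two statements hold for the component $\gamma$ of $\Delta(\alpha)$
of any given dimension~$k$. By (i), $\gamma=j_*\beta$ for some
$\beta\in A_k\Til X$, and by (ii), $\zeta\cap\beta=-j^*\gamma=0$. Since
$\Til X=P(N)$, by (iii) we can write
\[
\beta=\sum_{l=0}^{d-1}\zeta^l\cap g^*\beta_l\quad,\qquad
\beta_l\in A_{k-d+1+l}X\quad.
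\]
If $k>\dim X$, then $\beta_{d-1}\in A_kX=0$. Therefore
\[
0=\zeta\cap\beta=\sum_{l=1}^{d-1}\zeta^l\cap g^*\beta_{l-1}\quad,
\]
and the uniqueness in (iii) shows that $\beta_0,\dots,\beta_{d-2}$ vanish as
well. So $\gamma=0$.
\end{proof}

\subsection{}\label{stab}
Fix $n>\dim X$, let $w=(w_1,\dots,w_n)$ be the coordinates on $\Abb^n$,
and set
\[
Y'=Y\times\Abb^n\,,\qquad X'=X\times\{0\}\,,\qquad
E'=E\oplus\cO^n\,,\qquad s'=(s,w)\quad.
\]
These data are again as in \S\ref{setup}, and we mark with a prime
everything built from them. Note that $N'=N\oplus\cO^n$ and $C'=C$.

Let $H$ be the complement of $P(\cO^n)$ in the bundle $P(E\oplus\cO^n)$
over $Y$. Linear projection $H\to P(E)$ identifies $H$ with the vector
bundle $\cO(1)^{\oplus n}$. The product $H\times\Abb^n$ is open in $P(E')$,
so
\[
U:=\Til Y'\cap(H\times\Abb^n)
\]
is open in $\Til Y'$.

\begin{lemma}\label{bundle}
The subscheme $U\subseteq H\times\Abb^n$ is the graph of a morphism
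$H|_{\Til Y}\to\Abb^n$. In particular, the projection $\pi:U\to\Til Y$ is a
vector bundle of rank $n$. Moreover,
\[
\Til X'\cap U=\pi^{-1}(\Til X)\qquad\text{and}\qquad
c(N_{\Til Y'}|_U)=c(\pi^*N_{\Til Y})\quad.
\]
\end{lemma}

\begin{proof}
All assertions but the last are local on $P(E)$. To check them, let
$Y=\Spec A$, let $E$ be trivial, with $s=(a_1,\dots,a_e)$, and work over a
standard chart of $P(E)$, say the first. There $\Til Y$ and $U$ are the
affine charts of the two blow-ups corresponding to the generator $a_1$.
Their coordinate rings are
\[
B=A\Big[\frac{a_2}{a_1},\dots,\frac{a_e}{a_1}\Big]\subseteq A_{a_1}
\qquad\text{and}\qquad
B\Big[\frac{w_1}{a_1},\dots,\frac{w_n}{a_1}\Big]\subseteq A_{a_1}[w]\quad.
\]
The second is a polynomial ring over $B$ in the variables
$\lambda_l=w_l/a_1$, which are the fiber coordinates of $H$. So $U$ is the
graph $w=a_1\lambda$ over $H|_{\Til Y}$. Both exceptional divisors have
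equation $a_1=0$.

For the last assertion, factor the embedding of $U$ as
\[
U\subseteq H|_{\Til Y}\times\Abb^n\subseteq H\times\Abb^n\quad.
\]
The first inclusion is the graph of a map to $\Abb^n$, so it is regular with
trivial normal bundle. The second is a flat base change of
$\Til Y\subseteq P(E)$.
\end{proof}

\subsection{}\label{conclusion}
Let $\alpha\in A_*\Til Y$. By (i), there is a class
$\alpha'\in A_*\Til Y'$ whose restriction to $U$ is $\pi^*\alpha$. On $U$,
every ingredient of $\Delta'$ is the pull-back by $\pi$ of the corresponding
ingredient of $\Delta$. For the exceptional divisor, hence for $\zeta'$, and
for $c(N_{\Til Y'})$, this is Lemma~\ref{bundle}. For $c(E')$ and $R'$ it
follows because $\pi$ is a morphism over $Y$, $C'=C$, and trivial summands
do not change a total Chern class. Hence
\[
\Delta'(\alpha')|_U=\pi^*\Delta(\alpha)\quad.
\]
By Lemma~\ref{count}, applied to $X'\subseteq Y'$, the left-hand side
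vanishes in dimensions greater than $\dim X'=\dim X$. The right-hand side
vanishes in dimensions less than~$n$. As $n>\dim X$, both sides are zero.
Since $\pi^*$ is injective by (iii), $\Delta(\alpha)=0$, and
Theorem~\ref{main} is proved.\qed


\section{Proper transforms}\label{proper}

\subsection{The statement}
Let $Y$ and $W$ be regularly embedded in a scheme $Z$, and suppose that
$X=Y\cap W$ is regularly embedded in both. The blow-up $\Til Y$ of $Y$
along $X$ is a closed subscheme of the blow-up $\Til Z$ of $Z$ along $W$.
Keep the notation $f$, $g$, $j$, $\zeta$, and now put
\[
C=(N_WZ|_X)/N_XY\quad,\qquad
S=c(g^*N_XW)\,\frac{c(g^*C)-c(g^*C\otimes\cO(1))}{\zeta}\quad,
\]
where the division by $\zeta$ is carried out formally.

\begin{theorem}[\cite{Alu}, Lemma~4.1 and Theorem~4.2]\label{transform}
The embedding $\Til Y\subseteq\Til Z$ is regular, and for all
$\alpha\in A_*\Til Y$
\[
c(N_{\Til Y}\Til Z)\cap\alpha=c(f^*N_YZ)\cap\alpha+j_*(S\cap j^*\alpha)\quad.
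\]
\end{theorem}

In the formal notation, $c(N_{\Til Y}\Til Z)=c(\Nbb)\,
c(\Cbb\otimes\cO(-\Til X))$, with $\Nbb$ standing for
$N_XW$.\footnote{In \S4.4 of the arXiv version of \cite{Alu} the twist is
printed as $\cO(\Til X)$. Our sign agrees with \S4.3 and Claim~3.1 there.}

\subsection{Proof of Theorem~\ref{transform}}
Away from the exceptional divisors, $\Til Y\subseteq\Til Z$ is the embedding
$Y\smallsetminus X\subseteq Z\smallsetminus W$. Along $\Til X$, use the
regular embeddings
\[
\Til X=P(N_XY)\subseteq P(N_WZ|_X)\subseteq P(N_WZ)\subseteq\Til Z\quad,
\]
whose normal bundles restrict to $g^*C\otimes\cO(1)$, $g^*N_XW$, and
$\cO(-1)$. By Lemma~\ref{regular}, $\Til Y\subseteq\Til Z$ is regular, and
comparison with $\Til X\subseteq\Til Y\subseteq\Til Z$ gives
\[
c(j^*N_{\Til Y}\Til Z)=c(g^*N_XW)\,c(g^*C\otimes\cO(1))\quad.
\]
Similarly, computing $c(N_XZ)$ through $Y$ and through $W$ gives
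$c(N_YZ|_X)=c(N_XW)\,c(C)$. It follows that the difference $\Delta(\alpha)$
of the two sides of the stated formula vanishes off $\Til X$ and is killed
by $j^*$. These were the only properties used in the dimension count of
Lemma~\ref{count}, so $\Delta(\alpha)$ vanishes in dimensions greater than
$\dim X$.

Now replace $Y$, $Z$ by their products with $\Abb^n$, where $n>\dim X$, and
$X$, $W$ by $X\times\{0\}$, $W\times\{0\}$. The bundles $N_XW$ and $C$ are
unchanged, and $N_YZ$ is replaced by its pull-back. Let $U_Z\subseteq\Til Z'$
be the union of the affine charts corresponding to local generators
$a_1,\dots,a_e$ of the ideal of $W$ in $Z$, and let $U=U_Z\cap\Til Y'$. The
coordinate rings displayed in the proof of Lemma~\ref{bundle}, written for
$Z$ and for $Y$, show that $U_Z$ is the vector bundle $\cO(1)^{\oplus n}$
over $\Til Z$, that $U$ is its restriction $\pi:U\to\Til Y$, and that
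$\Til X'\cap U=\pi^{-1}(\Til X)$. By flat base change,
$N_UU_Z=\pi^*N_{\Til Y}\Til Z$. Thus $\Delta'(\alpha')|_U=\pi^*\Delta(\alpha)$
for any extension $\alpha'$ of $\pi^*\alpha$, and $\Delta(\alpha)=0$ as in
\S\ref{conclusion}.\qed


\end{document}
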